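\documentclass[12pt]{iopart}

\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mat}[4]{\left(\begin{array}{cc} #1 & #2 \\ #3 & #4 \end{array}\right)}

\begin{document}

\title[Realization of non-entangling interactions by local feedback]{Realization of non-entangling interactions\\
by local feedback:\\
the exact noise limit for any number of coupled systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An interaction built from local measurements and classical feedback cannot
generate entanglement. Here the converse is proved for any number of
finite-dimensional systems with an arbitrary Hamiltonian and arbitrarily
correlated Markovian noise whose Lindblad operators are sums of
single-system operators. It is also proved for bosonic modes with a
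quadratic Hamiltonian and linear noise. If such an evolution does not
entangle the systems, even when each has a local ancilla, then it is
generated by a finite network of continuous measurements and linear
feedback. Separable operations, general classical communication protocols
and feedback thus share one boundary, which is given by a single linear
matrix inequality. Partial transposition does not locate this boundary in
general, but it underestimates the required local noise by at most a factor
of $2$, and by at most $\sqrt{2}$ for two systems. Both constants are
optimal.
\end{abstract}

\maketitle

\section{Introduction}

Experiments on optical, atomic and mechanical systems increasingly probe
interactions that are no stronger than the noise accompanying them. It then
becomes a practical question whether an observed master equation requires
an exchange of quantum information, or whether local operations and
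classical communication (LOCC) could account for it. The question is
central to proposed tests of the quantum nature of gravity. It is also
difficult, because LOCC protocols may be adaptive and arbitrarily long, and
because there are separable operations that create no entanglement and yet
cannot be approximated by LOCC \cite{Ben99,Chi14}.

Continuous feedback \cite{Wis94} provides a simple family of LOCC
evolutions. Hofmann \cite{Hof05} showed that feedback between two systems
can simulate any interaction Hamiltonian if enough decoherence is accepted.
For a single product $gX_AX_B$ with local dephasing rates $\gamma_A$ and
$\gamma_B$, he found the limit $g^2\le\gamma_A\gamma_B$. For sums of
products he obtained sufficient conditions by treating each term
separately, leaving necessary conditions and the best choice of
measurements open. Related noise inequalities and feedback models were
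developed by Kafri, Taylor and Milburn \cite{Kaf13,Kaf14}. Di\'osi and
Tilloy \cite{Dio17} studied the generators of local feedback schemes, and
noted that there might be non-entangling evolutions which cannot be
obtained in this way.

The strongest recent results concern two parties. Li, Miki and Chen
\cite{Li26} constructed LOCC protocols for general bilinear couplings with
uncorrelated force noise, and for a single product term with correlated
noise. They left general correlated noise open and included damping only in
special cases. Wang, Pedernales and Plenio \cite{Wan26} found the exact
separability condition for a family of two-qubit generators, with a
parameter range in which an LOCC realization was not known. Layton and
Panella \cite{Lay26} then proved that absence of entanglement is equivalent
to LOCC for two qubits with one Ising coupling and correlated dephasing.
For many qubits, Seif, Wang and Clerk \cite{Sei22} detected entangling
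dephasing by partial transposition of the generator, a method that goes
back to Benatti, Floreanini and Piani \cite{Ben03}. They pointed out that
this test is only sufficient and involves exponentially many bipartitions.

In the following, the problem is solved for any number of systems, any
finite local dimensions and any Hamiltonian. The one assumption is that
each Lindblad operator is a sum of single-system operators. This covers all
independent local noise, as well as correlated dephasing, collective decay
and cascaded couplings. The same proof applies to linear bosonic systems.
The idea is to read a feedback protocol off a separable decomposition of
the state at short times. The decomposition supplies a complex random
vector, and conservation of probability forces its real parts at different
systems to be uncorrelated. These real parts can therefore be produced by
independent local measurements, and the imaginary parts by feedback.

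Section \ref{sec:fb} fixes the setting and recalls the master equation of a
feedback line. Section \ref{sec:main} derives the equivalence of
separability, LOCC and feedback. Section \ref{sec:limits} evaluates the
resulting noise limits for pairs and networks, and section \ref{sec:ppt}
determines how far they can lie from the limits set by partial
transposition. Section \ref{sec:cav} treats coupled optical cavities.
The meaning and scope of the results are discussed in section
\ref{sec:disc}, and section \ref{sec:concl} concludes.

\section{Feedback lines and their master equations}
\label{sec:fb}

We set $\hbar=1$ and consider $N$ systems held by separate parties. Each
system has a list of Hermitian operators $F_\alpha$, and $n$ is the total
length of all lists. Two settings are treated in parallel.
\begin{itemize}
\item In the \emph{finite setting}, system $j$ has dimension $d_j$. Its
$F_\alpha$ are a basis of the traceless Hermitian operators, with
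$\mathrm{tr}(F_\alpha F_\beta)=d_j\delta_{\alpha\beta}$. The Hamiltonian
$H$ is arbitrary.
\item In the \emph{bosonic setting}, each system consists of finitely many
modes, the $F_\alpha$ are their quadratures, and $H$ is at most quadratic.
\end{itemize}
The evolution is $\dot\rho=\cL\rho$, with
\begin{equation}
\label{eq:master}
\cL\rho=-i[H,\rho]+\sum_{\alpha,\beta}\Gamma_{\alpha\beta}
\Big(F_\alpha\rho F_\beta-\frac12\{F_\beta F_\alpha,\rho\}\Big),
\end{equation}
where $\Gamma$ is any positive semidefinite complex $n\times n$ matrix.
The dissipator $\cD[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ of
an operator $L=\sum_\alpha z_\alpha F_\alpha$ contributes $zz^\dagger$ to
$\Gamma$. Adding a constant to $L$ only changes the single-system terms of
$H$.

Matrices are divided into blocks according to the systems, and a bar
denotes entrywise complex conjugation. We write
$\Gamma=\Gamma^{\rm loc}+\Gamma^{\rm off}$, where $\Gamma^{\rm loc}$ is the
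block-diagonal part. The Hamiltonian can be expanded as
\begin{equation}
H=H_{\rm loc}+\frac12\sum_{\alpha,\beta}h_{\alpha\beta}F_\alpha F_\beta
+H_{\ge3}.
\end{equation}
Here $H_{\rm loc}$ is a sum of single-system terms, $h$ is real and
symmetric with vanishing diagonal blocks, and $H_{\ge3}$ collects the
products of operators $F_\alpha$ from three or more different systems. In
the bosonic setting $H_{\ge3}=0$.

We call the dynamics \emph{separable} if, for all $t\ge0$, the channel
$e^{t\cL}$ maps fully separable states to fully separable states, even when
each party holds an idle local ancilla. In finite dimensions this means
that $e^{t\cL}$ has product Kraus operators \cite{Cir01}. We call the
dynamics \emph{LOCC} if every $e^{t\cL}$ is a limit, in trace norm on each
input state, of LOCC protocols with finitely many rounds. Since the fully
separable states form a closed set, LOCC dynamics is separable.

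The basic LOCC process is a \emph{feedback line} \cite{Wis94,Hof05}. Let
$X=\sum x_\alpha F_\alpha$ and $Y=\sum y_\alpha F_\alpha$ have real
coefficients, where $X$ belongs to a single system and $Y$ may involve all
of them. In a time step $\tau$, one party measures $X$ weakly and
broadcasts the result $w$. The parties then apply $e^{i\sqrt\tau wY}$,
which is a product of local unitaries. The Kraus operators are
\begin{equation}
K_w=(2\pi)^{-1/4}\,e^{i\sqrt\tau wY}\,e^{-(w-2\sqrt\tau X)^2/4}.
\end{equation}
The case $X=0$ describes a shared random force. With $p(w)$ the standard
normal density,
\begin{equation}
\fl K_w=\sqrt{p(w)}\,\Big[1+\sqrt\tau w(X+iY)
+\frac{\tau w^2}{2}(X^2-Y^2+2iYX)-\tau X^2+\dots\Big].
\end{equation}
Odd powers of $\sqrt\tau$ vanish in the average over $w$. In the finite
setting, the averaged channel is therefore
$\mathrm{id}+\tau\cF[X,Y]+O(\tau^2)$, with
\begin{equation}
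\label{eq:line}
\cF[X,Y]\rho=\cD[X+iY]\rho+\frac i2[XY+YX,\rho].
\end{equation}
We say that $\cL$ is a \emph{feedback network} if it is a finite sum
\begin{equation}
\label{eq:network}
\cL=-i[H',\,\cdot\,]+\sum_\mu\cF[X_\mu,Y_\mu],
\end{equation}
where $H'$ is a sum of single-system Hamiltonians.

A feedback network is LOCC. To see this, run each line and the local
Hamiltonian for a time $\tau=t/m$, and repeat $m$ times. In the finite
setting, the Lie product formula gives convergence to $e^{t\cL}$. In the
bosonic setting, write $[F_\alpha,F_\beta]=i\Omega_{\alpha\beta}$. One step
of a line is a Gaussian channel which multiplies the quadratures by
$1-2\tau\Omega yx^T$ and adds noise of covariance
$\tau\Omega(xx^T+yy^T)\Omega^T$. The coefficients of $\tau$ are the drift
and diffusion matrices of (\ref{eq:line}). The product formula then applies
to the finite-dimensional affine action on means and covariances. It
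follows that the output characteristic function converges pointwise for
every input state, which implies convergence in trace norm
\cite{Cus71,Bec21}.

\section{Reconstruction of the feedback from a separable evolution}
\label{sec:main}

To reverse these implications, it is enough to follow one initial state for
a short time. We give each party an ancilla and choose a product state
$|\psi\rangle=\bigotimes_j|\psi_j\rangle$ with
$\langle\psi|F_\alpha|\psi\rangle=0$. We also choose operators $b_\alpha$,
held by the same party as $F_\alpha$, such that
\begin{equation}
\label{eq:lower}
b_\alpha|\psi\rangle=0,\qquad
b_\alpha F_\beta|\psi\rangle=\delta_{\alpha\beta}|\psi\rangle .
\end{equation}
In the finite setting, $|\psi_j\rangle$ is a maximally entangled state of
system $j$ and its ancilla, and
$b_\alpha=|\psi_j\rangle\langle\psi_j|F_\alpha$. In the bosonic setting,
each mode $a$ is paired with an ancilla mode $a'$ in the two-mode squeezed
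vacuum annihilated by $c_1=a-\lambda a'^\dagger$ and
$c_2=a'-\lambda a^\dagger$, where $0<\lambda<1$. Since
$[c_1,a^\dagger]=1$, $[c_2,a]=\lambda$ and $[c_1,a]=[c_2,a^\dagger]=0$,
suitable linear combinations of $c_1$ and $c_2$ satisfy
$[b_\alpha,F_\beta]=\delta_{\alpha\beta}$, and hence (\ref{eq:lower}).

Let $\rho_t=e^{t\cL}(|\psi\rangle\langle\psi|)$, with expectation values
$\langle\,\cdot\,\rangle_t$. The moments used below are smooth in $t$,
since in the bosonic setting they are second moments of a Gaussian
evolution. We write the generator as
\begin{equation}
\label{eq:G}
\fl \cL\rho=G\rho+\rho G^\dagger
+\sum_{\alpha,\beta}\Gamma_{\alpha\beta}F_\alpha\rho F_\beta,\qquad
G=-iH-\frac12\sum_{\alpha,\beta}\Gamma_{\alpha\beta}F_\beta F_\alpha .
\end{equation}
For $\alpha$ and $\beta$ in different systems, the coefficient of
$F_\alpha F_\beta$ in $G$ is the corresponding entry of the complex
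symmetric matrix
\begin{equation}
\label{eq:M}
M=-\mathrm{Re}\,\Gamma^{\rm off}-ih .
\end{equation}

By (\ref{eq:lower}), only the terms $F_\alpha\rho F_\beta$ contribute to
the initial derivative of $\langle b_\beta^\dagger b_\alpha\rangle_t$. Now
let $B$ be a product of two or more operators $b_\alpha$ from different
systems. It annihilates $|\psi\rangle$ and every $F_\beta|\psi\rangle$.
Hence $\langle B^\dagger B\rangle_t=O(t^2)$, and the initial derivative of
$\langle B\rangle_t$ is $\langle\psi|BG|\psi\rangle$. This is the
coefficient in $G$ of the matching product of operators $F_\alpha$. In
particular,
\begin{eqnarray}
\label{eq:mom1}
\langle b_\beta^\dagger b_\alpha\rangle_t=t\,\Gamma_{\alpha\beta}+O(t^2)
\qquad\mbox{for all $\alpha,\beta$},\\
\label{eq:mom2}
\langle b_\alpha b_\beta\rangle_t=t\,M_{\alpha\beta}+O(t^2)
\qquad\mbox{for $\alpha,\beta$ in different systems}.
\end{eqnarray}

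Suppose that $\rho_t$ is fully separable along a sequence of positive times
tending to zero. At each of these times,
$\rho_t=\Ex\,|\phi\rangle\langle\phi|$ for a random product vector $\phi$,
where $\Ex$ denotes the classical average. In the bosonic setting this
average is an integral \cite{Hol05}, and almost every $\phi$ has finite
second moments because $\rho_t$ does.

The first consequence is that $H_{\ge3}=0$. Let $\theta$ be the coefficient
of $F_{\alpha_1}\cdots F_{\alpha_k}$ in $H_{\ge3}$, and put
$b=b_{\alpha_1}$ and $B=b_{\alpha_2}\cdots b_{\alpha_k}$. Expectation
values factorize in $\phi$, so the Cauchy--Schwarz inequality gives the
Hillery--Zubairy bound \cite{Hil06}
\begin{equation}
|\langle bB\rangle_t|^2
=\big|\Ex\,\langle b\rangle_\phi\langle B\rangle_\phi\big|^2
\le\langle b^\dagger b\rangle_t\,\langle B^\dagger B\rangle_t=O(t^3).
\end{equation}
The left-hand side is $\theta^2t^2+O(t^3)$, and so $\theta=0$.

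The second consequence follows from a decomposition of second moments, as
in the separability criterion of Werner and Wolf \cite{Wer01}. Define the
random vector $\zeta_\alpha=\langle b_\alpha\rangle_\phi$. For $\alpha$ and
$\beta$ in different systems,
\begin{equation}
\Ex\,\zeta_\alpha\bar\zeta_\beta=\langle b_\beta^\dagger b_\alpha\rangle_t,
\qquad
\Ex\,\zeta_\alpha\zeta_\beta=\langle b_\alpha b_\beta\rangle_t .
\end{equation}
The matrix $\Delta_{\alpha\beta}=\langle b_\beta^\dagger b_\alpha\rangle_t
-\Ex\,\zeta_\alpha\bar\zeta_\beta$ is thus block diagonal. It is positive
semidefinite because
$|\langle b\rangle_\phi|^2\le\langle b^\dagger b\rangle_\phi$ for every
linear combination $b$ of the $b_\alpha$. Let $\eta$ be an independent
centred complex Gaussian vector with $\Ex\,\eta\eta^\dagger=\Delta$ and
$\Ex\,\eta\eta^T=0$, and put $z_t=(\zeta+\eta)/\sqrt t$. Equations
(\ref{eq:mom1}) and (\ref{eq:mom2}) give
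\begin{equation}
\Ex\,z_tz_t^\dagger=\Gamma+O(t),\qquad
\Ex\,z_tz_t^T=M+Q_t+O(t),
\end{equation}
where $Q_t$ is the block-diagonal part of $\Ex\,z_tz_t^T$. By the
Cauchy--Schwarz inequality $Q_t$ stays bounded, so it converges along a
subsequence. The second-moment matrix of $(z_t,\bar z_t)$ is positive
semidefinite, and so is its limit. There is therefore a complex symmetric
block-diagonal matrix $Q$ such that
\begin{equation}
\label{eq:crit}
\mat{\Gamma}{M+Q}{\bar M+\bar Q}{\bar\Gamma}\ge0 .
\end{equation}

The change of variables from $(z,\bar z)$ to
$(\mathrm{Re}\,z,\mathrm{Im}\,z)$ turns the matrix in (\ref{eq:crit}) into
a real symmetric matrix. Every positive semidefinite real matrix is the
covariance of a Gaussian vector. Thus (\ref{eq:crit}) has a solution $Q$
if and only if there is a random vector $z\in\mathbb{C}^n$ with
\begin{equation}
\label{eq:z}
\fl \Ex\,zz^\dagger=\Gamma,\qquad
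\Ex\,z_\alpha z_\beta=M_{\alpha\beta}
\quad\mbox{for $\alpha,\beta$ in different systems}.
\end{equation}

We now construct a feedback network from any such vector, assuming
$H_{\ge3}=0$. Write $z=x+iy$ with $x$ and $y$ real. For $\alpha$ and
$\beta$ in different systems, equation (\ref{eq:M}) gives
\begin{equation}
\label{eq:orth}
\Ex\,x_\alpha x_\beta
=\frac12\,\mathrm{Re}\,(\Gamma_{\alpha\beta}+M_{\alpha\beta})=0 .
\end{equation}
The random variables $x_\alpha$ and $y_\alpha$ span a real vector space
$\mathcal V$ of dimension at most $2n$, with inner product $\Ex\,uv$. Let
$\mathcal V_j$ be the span of those $x_\alpha$ that belong to system $j$.
By (\ref{eq:orth}), these subspaces are mutually orthogonal. We can
therefore choose an orthonormal basis $\{w_\mu\}$ of $\mathcal V$ that
contains a basis of each $\mathcal V_j$. (In matrix language, this is a
simple case of the decomposition of positive matrices with a chordal zero
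pattern \cite{Agl88}.) Define $z^\mu=x^\mu+iy^\mu=\Ex\,w_\mu z$ and
\begin{equation}
\label{eq:protocol}
X_\mu=\sum_\alpha x^\mu_\alpha F_\alpha,\qquad
Y_\mu=\sum_\alpha y^\mu_\alpha F_\alpha .
\end{equation}
If $w_\mu\in\mathcal V_j$, then $X_\mu$ acts on system $j$ alone. The
remaining $w_\mu$ are orthogonal to all $\mathcal V_j$ and give $X_\mu=0$.
Each pair $(X_\mu,Y_\mu)$ is thus an admissible feedback line.

By Parseval's identity,
$\sum_\mu z^\mu z^{\mu\dagger}=\Ex\,zz^\dagger=\Gamma$ and
$\sum_\mu z^\mu z^{\mu T}=\Ex\,zz^T$. The first relation says that
$\sum_\mu\cD[X_\mu+iY_\mu]$ is exactly the dissipator in
(\ref{eq:master}). According to (\ref{eq:line}), the lines also generate
the Hamiltonian $-\frac12\sum_\mu(X_\mu Y_\mu+Y_\mu X_\mu)$. For $\alpha$
and $\beta$ in different systems, its coefficient of $F_\alpha F_\beta$ is
\begin{equation}
-\sum_\mu\big(x^\mu_\alpha y^\mu_\beta+y^\mu_\alpha x^\mu_\beta\big)
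=-\mathrm{Im}\,M_{\alpha\beta}=h_{\alpha\beta}.
\end{equation}
It differs from $H$ only by single-system terms, which are supplied by $H'$
in (\ref{eq:network}). Together with section \ref{sec:fb}, this proves the
cycle (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e)$\Rightarrow$(a)
of the following statement.

\begin{theorem}
\label{th:main}
For any number of systems and any generator (\ref{eq:master}), in the
finite or the bosonic setting, the following are equivalent.
\begin{itemize}
\item[(a)] $\cL$ is a feedback network with at most $2n$ lines.
\item[(b)] The dynamics is LOCC.
\item[(c)] The dynamics is separable.
\item[(d)] The state $\rho_t$ is fully separable along some sequence of
positive times tending to zero.
\item[(e)] $H_{\ge3}=0$, and inequality (\ref{eq:crit}) holds for some
complex symmetric block-diagonal matrix $Q$.
\end{itemize}
\end{theorem}

Inequality (\ref{eq:crit}) is a semidefinite feasibility problem of size
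$2n\times2n$. For $N$ qubits this is $6N\times6N$, although the Hilbert
space has dimension $2^N$. If (e) holds, then (\ref{eq:protocol}) is an
explicit protocol. If it fails, then $\rho_t$ is entangled at all
sufficiently short positive times.

The ancillas are unnecessary for pure dephasing, that is, when the systems
are finite and $H$ and all Lindblad operators are diagonal in a product
basis. The evolution then commutes with the local isometries
$|k\rangle\mapsto|k\rangle|k\rangle$, which map the uniform superposition
of all basis states to $|\psi\rangle$. Hence $\rho_t$ is fully separable if
and only if the state evolved from the uniform superposition is.

\section{Exact decoherence limits: pairs and networks}
\label{sec:limits}

In several cases the matrix $Q$ can be eliminated or simplified. From now
on $H_{\ge3}=0$. Condition (\ref{eq:z}) is covariant under real changes of
basis within each system, and operators that appear in neither $\Gamma$ nor
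$h$ can be left out. Moreover, (\ref{eq:crit}) remains valid when a
positive semidefinite block-diagonal matrix is added to $\Gamma$. It is
therefore enough to satisfy (\ref{eq:z}) with the diagonal blocks of
$\Ex\,zz^\dagger$ bounded above by those of $\Gamma$. We also use the
standard fact \cite{Bha07} that
\begin{equation}
\label{eq:contr}
\fl \mat{R_1R_1^\dagger}{K}{K^\dagger}{R_2R_2^\dagger}\ge0
\quad\Longleftrightarrow\quad
K=R_1VR_2^\dagger\ \mbox{ for some $V$ with $\|V\|\le1$},
\end{equation}
where $\|\cdot\|$ is the largest singular value.

For two systems $A$ and $B$, let $\Gamma_A$ and $\Gamma_B$ be the diagonal
blocks of $\Gamma$. Let $C$ and $J$ be the $AB$ blocks of $\Gamma$ and $h$,
so that $M_{AB}=-\mathrm{Re}\,C-iJ$. The second moments of $(z_A,\bar z_B)$
do not involve $Q$, and give the necessary condition
\begin{equation}
\label{eq:pair}
\mat{\Gamma_A}{M_{AB}}{M_{AB}^\dagger}{\bar\Gamma_B}\ge0 .
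\end{equation}
It is also sufficient in two situations.

The first is independent noise, $C=0$. With $Q=0$, the matrix in
(\ref{eq:crit}) is then, up to a reordering, the direct sum of
(\ref{eq:pair}) and its complex conjugate. Let $L^A_\mu$ and $L^B_\nu$ be
the local Lindblad operators, with their rates included and their constant
parts removed. In (\ref{eq:contr}), take their coefficient vectors as the
columns of $R_1$ and $\bar R_2$. The dynamics is LOCC if and only if the
interaction part of $H$ can be written as
\begin{equation}
\label{eq:span}
H_{\rm int}=\sum_{\mu,\nu}T_{\mu\nu}\,L^A_\mu\otimes L^B_\nu
\qquad\mbox{with}\quad\|T\|\le1 .
\end{equation}
The Lindblad operators need not be Hermitian, so damping and gain are
included. For Hermitian ones, (\ref{eq:span}) shows that the sufficient
condition of \cite{Li26} is also necessary for LOCC.

The second situation is real $\Gamma$, which describes Hermitian Lindblad
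operators with arbitrary correlations. If (\ref{eq:pair}) holds, then
$C+iJ=\Gamma_A^{1/2}V\Gamma_B^{1/2}$ with $\|V\|\le1$. Take independent
real standard Gaussian vectors $w$ and $w'$, and set
\begin{equation}
\fl z_A=\frac{i}{\sqrt2}\,\Gamma_A^{1/2}(Vw+w'),\qquad
z_B=\frac{i}{\sqrt2}\,\Gamma_B^{1/2}(w+V^Tw').
\end{equation}
Then $\Ex\,z_Az_B^T=-(C+iJ)=M_{AB}$ and
$\Ex\,z_Az_B^\dagger=\Gamma_A^{1/2}(\mathrm{Re}\,V)\Gamma_B^{1/2}=C$. The
diagonal blocks are at most $\Gamma_A$ and $\Gamma_B$, because
$VV^\dagger\le1$ and $V^T\bar V\le1$. For real $\Gamma$, the dynamics of
two systems is thus LOCC if and only if
\begin{equation}
\label{eq:real}
\mat{\Gamma_A}{C+iJ}{C^T-iJ^T}{\Gamma_B}\ge0 .
\end{equation}
This settles the case of general correlated noise left open in
\cite{Li26}. With one operator per system it reduces to
$J^2+C^2\le\Gamma_A\Gamma_B$, the condition of \cite{Li26,Lay26}, and for
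$C=0$ to the limit of \cite{Hof05}. The two-qubit generators of
\cite{Wan26}, which combine two correlated noise axes with damping, are
also of the form (\ref{eq:master}). By theorem \ref{th:main}, they are LOCC
throughout their separable range.

Next, consider $N$ systems with independent Hermitian noise, so that
$\Gamma$ is real and block diagonal and $M=-ih$. After replacing $Q$ by
$-iQ$, a phase change of the basis removes the factors $\mp i$ from
(\ref{eq:crit}). Averaging the resulting inequality with its complex
conjugate shows that $Q$ can be taken to be real. The criterion becomes
\begin{equation}
\label{eq:sandwich}
-\Gamma\le h+Q\le\Gamma
\end{equation}
for some real symmetric block-diagonal $Q$. For a uniform rate,
$\Gamma=\gamma1$, the dynamics is LOCC if and only if
\begin{equation}
\label{eq:gc}
\gamma\ge\gamma_c=\min_Q\|h+Q\| .
\end{equation}

This limit can be far below the one obtained term by term. Let two groups
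of $m$ qubits, each qubit a separate party with noise
$\gamma\cD[\sigma^z_j]$, be coupled by terms $\pm g\,\sigma^z_j\sigma^z_k$
whose signs form an $m\times m$ Hadamard matrix. The corner of $h+Q$
between the groups has norm $g\sqrt m=\|h\|$, so $\gamma_c=g\sqrt m$.
Simulating each of the $m^2$ bonds separately costs a total rate of at
least $2g$ per bond, and so requires $\gamma\ge gm$.

One can also minimize the total noise for an arbitrary Ising Hamiltonian
$\sum_{j<k}h_{jk}\sigma^z_j\sigma^z_k$ with individual dephasing rates
$\gamma_j$. In terms of the diagonal matrices $Q_\pm=\Gamma\pm Q$,
condition (\ref{eq:sandwich}) splits into the independent constraints
$Q_\pm\ge\mp h$. By semidefinite duality, which applies because both are
strictly feasible, the minimum of $\mathrm{tr}\,Q_\pm$ is the maximum of
$\mp\mathrm{tr}(hR)$ over Gram matrices $R$ of unit vectors
$s_1,\dots,s_N\in\mathbb{R}^N$. This is the relaxation used by Goemans and
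Williamson \cite{Goe95}. Since $\Gamma=(Q_++Q_-)/2$, we obtain
\begin{equation}
\fl \min\sum_j\gamma_j=\max_s\mathcal E(s)-\min_s\mathcal E(s),\qquad
\mathcal E(s)=\sum_{j<k}h_{jk}\,s_j\cdot s_k .
\end{equation}
The least total local dephasing that makes an Ising interaction LOCC is the
energy range of the corresponding classical vector spin model.

\section{Bound entanglement: the gap left by partial transposition}
\label{sec:ppt}

In this section the systems are finite. For a set $S$ of systems with
complement $S'$, the rows and columns of (\ref{eq:crit}) that belong to
$(z_S,\bar z_{S'})$ form the matrix
\begin{equation}
\Gamma^{(S)}=\mat{\Gamma_{SS}}{M_{SS'}}{M_{SS'}^\dagger}{\bar\Gamma_{S'S'}},
\end{equation}
which does not contain $Q$. Its positivity is the partial transposition
test of \cite{Ben03,Sei22}. Indeed, conjugating $\cL$ with the
transposition of $S'$ transposes every operator of $S'$ and moves it to the
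other side of $\rho$. The two-sided terms of (\ref{eq:G}) then have the
coefficient matrix $\Gamma^{(S)}$. The new generator still preserves
Hermiticity and trace, so its semigroup is completely positive exactly when
$\Gamma^{(S)}\ge0$ \cite{Gor76}. If this holds for every $S$, we call the
dynamics \emph{PPT}, for positive partial transpose. Such dynamics cannot
create distillable entanglement from a separable input.

To measure the distance between PPT and LOCC dynamics, we increase the
local noise while keeping the Hamiltonian and the noise correlations fixed,
\begin{equation}
\label{eq:kappa}
\Gamma\ \longrightarrow\ \kappa\,\Gamma^{\rm loc}+\Gamma^{\rm off},
\qquad\kappa\ge1 .
\end{equation}
This leaves $M$ unchanged.

Suppose that the dynamics is PPT. Extend each $\Gamma^{(S)}$ by zeros to a
$2n\times2n$ matrix, in the positions it occupies in (\ref{eq:crit}), and
average over all $2^N$ sets $S$. Similar averages are familiar from
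estimates of the distance to diagonal matrices \cite{Dav94}. An entry that
connects two different systems is retained with probability $1/4$, and an
entry of $\Gamma^{\rm loc}$ or $\bar\Gamma^{\rm loc}$ with probability
$1/2$. Four times the average is therefore
\begin{equation}
\mat{2\Gamma^{\rm loc}+\Gamma^{\rm off}}{M}{\bar M}
{2\bar\Gamma^{\rm loc}+\bar\Gamma^{\rm off}}\ge0 .
\end{equation}
This is (\ref{eq:crit}) for $\kappa=2$ and $Q=0$.

For two systems, less noise is needed. By (\ref{eq:contr}), positivity of
$\Gamma$ and of (\ref{eq:pair}) gives
$C=\Gamma_A^{1/2}V_1\Gamma_B^{1/2}$ and
$M_{AB}=\Gamma_A^{1/2}V_2\bar\Gamma_B^{1/2}$, with
$\|V_1\|,\|V_2\|\le1$. Let $\xi$ be a complex Gaussian vector with
$\Ex\,\xi\xi^\dagger=1$ and $\Ex\,\xi\xi^T=0$, and set
\begin{equation}
z_A=2^{-1/4}\,\Gamma_A^{1/2}(V_1\xi+V_2\bar\xi),\qquad
z_B=2^{1/4}\,\Gamma_B^{1/2}\xi .
\end{equation}
Then $\Ex\,z_Az_B^\dagger=C$ and $\Ex\,z_Az_B^T=M_{AB}$, while the diagonal
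blocks are at most $\sqrt2\,\Gamma_A$ and $\sqrt2\,\Gamma_B$. Hence
$\kappa=\sqrt2$ suffices.

This value is required already for two qubits. Use the operators
$(\sigma^x,\sigma^y)$ on each side and, for $g>0$, take
\begin{equation}
\label{eq:twoq}
\fl \Gamma_A=\Gamma_B=\gamma1,\qquad C=ig1,\qquad J=g\epsilon,\qquad
\epsilon=\mat{0}{1}{-1}{0}.
\end{equation}
The Hamiltonian is $g(\sigma^x_A\sigma^y_B-\sigma^y_A\sigma^x_B)$, and
$M_{AB}=-ig\epsilon$. The dynamics is completely positive and PPT for
$\gamma\ge g$. Suppose that $z$ satisfies (\ref{eq:z}), and put
$v=z_B-\epsilon\bar z_B$. Antisymmetry of $\epsilon$ gives
$z_B^\dagger\epsilon\bar z_B=0$, so $\Ex\,|v|^2=2\,\Ex\,|z_B|^2=4\gamma$.
Also $\Ex\,|z_A|^2=2\gamma$ and
\begin{equation}
\Ex\,v^\dagger z_A=\mathrm{tr}\,(C-M_{AB}\,\epsilon^T)=4ig .
\end{equation}
The Cauchy--Schwarz inequality gives $16g^2\le8\gamma^2$. Thus LOCC
requires $\gamma\ge\sqrt2\,g$.

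With more than two systems, a gap appears even for independent dephasing.
For $\Gamma=\gamma1$, the dynamics is PPT exactly when
\begin{equation}
\gamma\ge\gamma_{\rm PPT}=\max_S\|h_{SS'}\| .
\end{equation}
By (\ref{eq:real}), it is then even LOCC across every bipartition, if the
systems on each side may act jointly. Consider three qubits with equal
Ising couplings $g>0$, for which $\gamma_{\rm PPT}=\sqrt2\,g$. By
permutation symmetry and convexity, the minimum in (\ref{eq:gc}) is
attained at a multiple of the identity. The eigenvalues of $h$ are $2g$ and
$-g$, so $\gamma_c=3g/2$. For $\sqrt2\,g\le\gamma<3g/2$, the state evolved
from $|{+}{+}{+}\rangle$ is therefore separable across all three
bipartitions at all times, but is not fully separable at short times.

Larger networks bring the ratio $\gamma_c/\gamma_{\rm PPT}$ arbitrarily
close to $2$. Let $e_1,\dots,e_N$ be real symmetric $r\times r$ matrices
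with $e_je_k+e_ke_j=2\delta_{jk}$. The Jordan--Wigner matrices with $r=2^N$
are an example. Each party holds $r$ qubits, each dephased at the rate
$\gamma$, and the Ising couplings between parties $j$ and $k$ form the
block
\begin{equation}
h_{jk}=g\,(1-e_je_k).
\end{equation}
These blocks satisfy $h_{jj}=0$ and $h_{kj}=h_{jk}^T$, as required. Let $U$
and $W$ be the $Nr\times r$ matrices whose $j$th blocks are $1$ and $e_j$,
respectively. Then $h=g(UU^T-WW^T)$.

Since $U^TU=W^TW=N$, the matrices $P=UU^T/N$ and $P'=WW^T/N$ are
projectors. The symmetric matrix $U^TW=\sum_je_j$ has square $N$, which
gives $PP'P=P/N$ and $P'PP'=P'/N$. Consequently,
\begin{equation}
\fl (P-P')^3=P-P'-PP'P+P'PP'=(1-1/N)(P-P').
\end{equation}
All nonzero eigenvalues of $h=gN(P-P')$ thus have the modulus
$\omega=g\sqrt{N(N-1)}$. For block-diagonal $Q$ we have
$\mathrm{tr}(hQ)=0$, and hence
\begin{equation}
\|h+Q\|\;\mathrm{tr}|h|\ \ge\ \mathrm{tr}\,[h(h+Q)]
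=\mathrm{tr}\,h^2=\omega\,\mathrm{tr}|h| .
\end{equation}
It follows that $\gamma_c=\omega$.

Now let $S$ contain $k$ parties and $S'$ contain $l=N-k$. In terms of the
corresponding rows of $U$ and $W$,
$h_{SS'}=g\,(U_S,-W_S)(U_{S'},W_{S'})^T$. The Gram matrix of
$(U_S,\pm W_S)$ has diagonal blocks $k$ and off-diagonal blocks
$\pm\sum_{j\in S}e_j$, so its norm is $k+\sqrt k$. Therefore
\begin{equation}
\|h_{SS'}\|\le g\sqrt{(k+\sqrt k)(l+\sqrt l)}
\le\frac g2\big(N+\sqrt{2N}\big),
\end{equation}
and $\gamma_c/\gamma_{\rm PPT}\ge2\sqrt{N(N-1)}/(N+\sqrt{2N})$, which tends
to $2$. We have proved the following.

\begin{theorem}
\label{th:gap}
If a generator (\ref{eq:master}) of finite systems with $H_{\ge3}=0$ is
PPT, then it becomes a feedback network under the substitution
(\ref{eq:kappa}) with $\kappa=2$. No smaller constant works for all $N$ and
all local dimensions, even for Ising couplings with independent dephasing.
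For $N=2$ the optimal constant is $\sqrt2$, and it is required already for
two qubits.
\end{theorem}

\section{Application to squeezing in coupled cavities}
\label{sec:cav}

Optical cavities illustrate the criterion for non-Hermitian noise. Let each
mode $a_j$ be subject to loss and gain,
$\gamma_-\cD[a_j]+\gamma_+\cD[a_j^\dagger]$, with $\gamma_\pm>0$. Consider
first two modes with both squeezing and photon exchange,
\begin{equation}
H=g_s(a_1a_2+a_1^\dagger a_2^\dagger)+g_e(a_1a_2^\dagger+a_1^\dagger a_2),
\qquad g_s,g_e\ge0 .
\end{equation}
In terms of the Lindblad operators $\sqrt{\gamma_-}\,a_j$ and
$\sqrt{\gamma_+}\,a_j^\dagger$, the matrix in (\ref{eq:span}) is unique,
\begin{equation}
T=\mat{g_s/\gamma_-}{g_e/\sqrt{\gamma_-\gamma_+}}
{g_e/\sqrt{\gamma_-\gamma_+}}{g_s/\gamma_+}.
\end{equation}
It is symmetric with non-negative entries, so $\|T\|\le1$ is equivalent to
$1-T\ge0$. The dynamics is LOCC if and only if
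\begin{equation}
g_s\le\min(\gamma_-,\gamma_+)\qquad\mbox{and}\qquad
g_e^2\le(\gamma_--g_s)(\gamma_+-g_s).
\end{equation}
For $g_e=0$ and $\gamma_->\gamma_+$, this is the two-mode squeezing limit
$g_s\le\gamma_+$ of \cite{Hof05}.

Now let $N$ modes be coupled by an arbitrary squeezing network,
\begin{equation}
H=\sum_{j<k}\big(\chi_{jk}a_ja_k
+\bar\chi_{jk}a_j^\dagger a_k^\dagger\big),
\end{equation}
where $\chi$ is complex symmetric with zero diagonal. Write
$\sum_\alpha z_\alpha F_\alpha=\sum_j(u_ja_j+v_ja_j^\dagger)$. Condition
(\ref{eq:z}) requires $\Ex\,uu^\dagger=\gamma_-1$,
$\Ex\,vv^\dagger=\gamma_+1$ and $\Ex\,uv^\dagger=0$, together with
\begin{equation}
\fl \Ex\,u_ju_k=-i\chi_{jk},\qquad\Ex\,v_jv_k=-i\bar\chi_{jk},\qquad
\Ex\,u_jv_k=0\qquad(j\ne k).
\end{equation}
By (\ref{eq:contr}), the conditions on $u$ alone can be met exactly when
$\|\chi+Q\|\le\gamma_-$ for some complex diagonal $Q$. The same holds for
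$v$ with $\gamma_+$. The mixed conditions are satisfied by taking $u$ and
$v$ independent and centred. The exact limit is therefore
\begin{equation}
\min_{Q\ {\rm diagonal}}\|\chi+Q\|\le\min(\gamma_-,\gamma_+).
\end{equation}
If all pairs are squeezed at the same rate $g$, symmetry again makes the
optimal $Q$ a multiple of the identity, and the left-hand side is $Ng/2$.
Simulating each pair separately, with an equal share of the noise, would
require $(N-1)g$.

\section{Independent measurement records: interpretation and scope}
\label{sec:disc}

The reason why separability implies LOCC here is contained in equation
(\ref{eq:orth}). A product Kraus operator close to the identity describes a
small local rotation together with a small gain of information about each
system. The rotations can be correlated at will, since any party can
respond to any broadcast signal. The gains of information are more
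constrained, because the shot noise of separate local detectors is
independent. One might expect separable operations to escape this
constraint. However, conservation of probability fixes the anticommutator
term of the master equation. This term supplies the contribution
$-\mathrm{Re}\,\Gamma^{\rm off}$ to $M$, which cancels the correlations
between the gains of information at different systems.

The matrix $Q$ represents the choices that are not visible in the averaged
dynamics. In the theory of quantum trajectories, the analogous freedom in
$\Ex\,zz^T$ labels the diffusive unravellings of a master equation
\cite{Wis01}. Here it determines how much of the local noise is attributed
to measurement and how much to feedback, including feedback of a system on
itself. Solving (\ref{eq:crit}) for $Q$ is thus the selection of
measurements that was left open in \cite{Hof05}. Adaptive or non-Gaussian
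strategies cannot lower the required noise. The condition $H_{\ge3}=0$
shows in addition that no amount of noise of the form (\ref{eq:master}) can
make a three-body interaction separable.

The assumption on the Lindblad operators cannot simply be dropped. Bennett
\emph{et al} \cite{Ben99} found an orthonormal basis of nine product states
$|\phi_k\rangle$ of two qutrits that LOCC cannot distinguish with
arbitrarily small error. Give one party a nine-level register, and let
$\Lambda$ be the channel with the product Kraus operators
$|\phi_k\rangle\langle\phi_k|\otimes|k\rangle\langle l|$. Since
$\Lambda^2=\Lambda$, the generator $\Lambda-\mathrm{id}$ produces the
separable channels $e^{-t}\,\mathrm{id}+(1-e^{-t})\Lambda$. If they were
limits of LOCC protocols, the same would hold for their limit $\Lambda$,
which distinguishes the nine states perfectly. This dynamics is therefore
separable but not LOCC.

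The ancillas are also essential once we go beyond pure dephasing. For
$g\le\gamma<\sqrt2\,g$, the dynamics (\ref{eq:twoq}) is PPT. It never
entangles the two qubits on their own, because PPT states of two qubits are
separable \cite{Hor96}. Nevertheless it is not LOCC, and with local
ancillas it generates bound entanglement. An experiment that looks for
entanglement only between the interacting systems can thus miss an exchange
of quantum information.

\section{Conclusions}
\label{sec:concl}

For master equations whose Lindblad operators are sums of single-system
operators, a separable evolution can always be realized by a fixed network
of local measurements and linear feedback. This holds for any number of
finite systems and for linear bosonic systems. One matrix inequality
decides whether such a network exists, and any of its solutions specifies
the measurements and the feedback. For two systems with independent or
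Hermitian noise, the inequality reduces to a partial transposition test. In
general it demands more local noise than that test, by a factor whose
supremum is $\sqrt2$ for two systems and $2$ for arbitrary networks.
Characterizing LOCC dynamics with nonlocal product jumps, and the weaker
property of preserving separability without ancillas, are separate problems
that are not solved here.

\section*{References}

\begin{thebibliography}{99}

\bibitem{Ben99}
Bennett C H, DiVincenzo D P, Fuchs C A, Mor T, Rains E, Shor P W, Smolin J A
and Wootters W K 1999 {\it Phys. Rev.} A {\bf 59} 1070

\bibitem{Chi14}
Chitambar E, Leung D, Man\v{c}inska L, Ozols M and Winter A 2014
{\it Commun. Math. Phys.} {\bf 328} 303

\bibitem{Wis94}
Wiseman H M 1994 {\it Phys. Rev.} A {\bf 49} 2133

\bibitem{Hof05}
Hofmann H F 2005 Simulation of interaction Hamiltonians by quantum
feedback: a comment on the dynamics of information exchange between coupled
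systems {\it J. Opt. B: Quantum Semiclass. Opt.} {\bf 7} S208

\bibitem{Kaf13}
Kafri D and Taylor J M 2013 A noise inequality for classical forces,
arXiv:1311.4558

\bibitem{Kaf14}
Kafri D, Taylor J M and Milburn G J 2014 {\it New J. Phys.} {\bf 16} 065020

\bibitem{Dio17}
Di\'osi L and Tilloy A 2017 {\it Open Syst. Inf. Dyn.} {\bf 24} 1740020

\bibitem{Li26}
Li A, Miki D and Chen Y 2026 Universal bound for entanglement generation,
arXiv:2605.26215

\bibitem{Wan26}
Wang Y-X, Pedernales J S and Plenio M B 2026 Recoverability of
gravitational entanglement under decoherence, arXiv:2611.05044

\bibitem{Lay26}
Layton I and Panella E 2026 Entanglement on a plate, served by classical
gravity, arXiv:2612.39828

\bibitem{Sei22}
Seif A, Wang Y-X and Clerk A A 2021 Distinguishing between quantum and
classical Markovian dephasing dissipation, arXiv:2109.06155

\bibitem{Ben03}
Benatti F, Floreanini R and Piani M 2003 {\it Phys. Rev. Lett.} {\bf 91}
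070402

\bibitem{Cir01}
Cirac J I, D\"ur W, Kraus B and Lewenstein M 2001 {\it Phys. Rev. Lett.}
{\bf 86} 544

\bibitem{Cus71}
Cushen C D and Hudson R L 1971 {\it J. Appl. Probab.} {\bf 8} 454

\bibitem{Bec21}
Becker S, Datta N, Lami L and Rouz\'e C 2021 {\it Commun. Math. Phys.}
{\bf 383} 223

\bibitem{Hol05}
Holevo A S, Shirokov M E and Werner R F 2005 {\it Russ. Math. Surv.}
{\bf 60} 359

\bibitem{Hil06}
Hillery M and Zubairy M S 2006 {\it Phys. Rev. Lett.} {\bf 96} 050503

\bibitem{Wer01}
Werner R F and Wolf M M 2001 {\it Phys. Rev. Lett.} {\bf 86} 3658

\bibitem{Agl88}
Agler J, Helton J W, McCullough S and Rodman L 1988
{\it Linear Algebra Appl.} {\bf 107} 101

\bibitem{Bha07}
Bhatia R 2007 {\it Positive Definite Matrices} (Princeton, NJ: Princeton
University Press) section 1.3

\bibitem{Goe95}
Goemans M X and Williamson D P 1995 {\it J. ACM} {\bf 42} 1115

\bibitem{Gor76}
Gorini V, Kossakowski A and Sudarshan E C G 1976 {\it J. Math. Phys.}
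{\bf 17} 821

\bibitem{Dav94}
Davidson K R and Ordower M S 1994 {\it Linear Algebra Appl.} {\bf 208/209} 37

\bibitem{Wis01}
Wiseman H M and Di\'osi L 2001 {\it Chem. Phys.} {\bf 268} 91

\bibitem{Hor96}
Horodecki M, Horodecki P and Horodecki R 1996 {\it Phys. Lett.} A {\bf 223} 1

\end{thebibliography}

\end{document}
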